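# Relative log-concavity and a Blackwell theorem for priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ and $G$ be priors on the natural parameter of an exponential family. Suppose that $F$ is log-concave relative to $G$ and that the two priors give a monotone payoff the same mean. We prove that a statistician with prior $G$ can simulate one with prior $F$: his observations can be converted, one at a time, into observations with the law predicted by $F$ and with the posterior expected payoffs computed from $F$. This orders the values of bandit problems for all exponential families, priors and discount sequences, and gives monotone boundaries in Bayesian sequential testing. We also disprove Herschkorn's conjecture that the convex order suffices to compare break-even values, and we find the order that is necessary and sufficient for this comparison over all monotone likelihood ratio families.

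## 1. Introduction and main result

Let $F$ and $G$ be probability distributions on an interval $\Theta\subset\mathbf R$. We write $F\le_{\rm lc}G$ if $F$ has a density with respect to $G$ that is log-concave on $\Theta$. The density may vanish outside a subinterval. This is the relative log-concavity order of Whitt [14] and Yu [15]. The entropy inequalities of [15] rest on one property of it: if $F\le_{\rm lc}G$ and the means agree, then $F$ precedes $G$ in the convex order, written $F\le_{\rm cx}G$ ([15], Theorem 12; see also [11]).

When $F$ and $G$ are priors, the convex order says that $G$ is preferable for someone who will be told the parameter before acting. A statistician has to learn the parameter from data, and usually acts while learning. Whether a more dispersed prior is still preferable has been studied by Gittins and Wang [7], Herschkorn [8] and Yu [16], with positive answers for conjugate priors and in some special models. We give an answer for all one-parameter exponential families.

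Given $\theta\in\Theta$, let the observations be independent, the $n$th having density
$$
e^{\theta x-\psi_n(\theta)}\tag{1.1}
$$
with respect to a $\sigma$-finite measure $\nu_n$ on $\mathbf R$. In most applications $\nu_n$ does not depend on $n$. Fix a nondecreasing function $m$ on $\Theta$, the *payoff*, and put
$$
\mu(F)=\int m\,dF .
$$
All priors are assumed to integrate $|m|$. For $x=(x_1,\dots,x_n)$, let $F_x$ denote the posterior given $x$. The marginal law of the observations when $\theta\sim F$ is called the *$F$-predictive law*. We ignore the null sets of $x$ on which $F_x$ or $\mu(F_x)$ is undefined.

Now let $\theta\sim G$, and call the observations $Y_1,Y_2,\dots$. A *simulation* is a sequence of Markov kernels $K_n$ that generate
$$
X_n\sim K_n(\,\cdot\mid X_1,\dots,X_{n-1},Y_n),\qquad n\ge1 .
$$
The kernels do not involve $\theta$, and $X_n$ is available as soon as $Y_n$ has been seen. Our main result is as follows.

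**Theorem 1.** *Suppose that $F\le_{\rm lc}G$ and $\mu(F)\le\mu(G)$. Then there is a simulation such that, for every $n\geq 0$, the vector $(X_1,\dots,X_n)$ has the $F$-predictive law and*
$$
E[m(\theta)\mid X_1,\dots,X_n]\ \ge\ \mu(F_{X_1,\dots,X_n})\quad\text{a.s.}\tag{1.2}
$$
*If $\mu(F)=\mu(G)$, equality holds in* (1.2).

Thus a statistician with prior $G$ can pass his data through the kernels and then behave as if his prior were $F$. His actions have the law they would have under $F$, and when the means agree his expected payoffs are the same too. Blackwell's theorem [3] compares two experiments by garbling one into the other. Theorem 1 compares two priors in the same way, and one garbling serves every sequential problem whose rewards are affine in $m(\theta)$. If the observations determine $\theta$, letting $n\to\infty$ recovers the convex order theorem quoted above.

Section 2 contains applications, and Section 3 the proof. Section 4 treats observations outside exponential families and shows that log-concavity cannot be weakened to unimodality. The best-known question in this area, Berry's conjecture for a finite horizon, is not settled here. Section 2.3 proves a part of it.

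## 2. Some implications of Theorem 1

In Section 2.1 we compare the values of bandit problems. Section 2.2 concerns break-even values and Herschkorn's conjecture. Section 2.3 compares posteriors based on different sample sizes.

### 2.1. Values of bandit problems

Consider finitely many independent arms, one of which is pulled at each stage. Arm 1 produces observations as in (1.1), and each pull of it pays $m(\theta)$ in expectation given $\theta$ and the past. The usual case is $m=\psi'$, where the observation itself is the reward. The other arms are arbitrary, with expected absolute rewards that are bounded over all strategies and stages. The reward at stage $k$ is multiplied by $a_k\ge0$, where $\sum a_k<\infty$. Let $V(F)$ be the supremum of the expected total reward when arm 1 has prior $F$.

The following is due to Yu [16].

**Theorem 2** ([16]). *Let the rewards be the observations, and suppose that $F\le_{\rm lc}G$ and $\mu(F)=\mu(G)$. Then $V(F)\le V(G)$ in each of these cases:*

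1. *both priors are conjugate;*
2. *the observations are Bernoulli;*
3. *the observations are normal and one of the two priors is normal.*

In case 2, Yu also allows $\le_{\rm lc}$ to be taken on the scale of the success probability. On the scale of the natural parameter, Theorem 1 removes all three restrictions.

**Theorem 3.** *For every exponential family and every nondecreasing payoff, $F\le_{\rm lc}G$ and $\mu(F)\le\mu(G)$ imply $V(F)\le V(G)$.*

*Proof.* Take a strategy for the prior $F$. Under the prior $G$, pass the observations from arm 1 through the simulation and apply the strategy to the outputs.

The joint law of the outputs and the other arms is the same as under $F$. Hence the other arms contribute the same expected reward.

Let $A$ be the event that arm 1 is pulled at stage $k$, having been pulled exactly $j$ times before. This event is determined by $X_1,\dots,X_j$ and by the other arms, which are independent of arm 1. By (1.2),
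$$
E[m(\theta)1_A]\ge E[\mu(F_{X_1,\dots,X_j})1_A],
$$
and the right side is the corresponding term under $F$. Multiply by $a_k$ and sum over $j$ and $k$. The new strategy is randomized, but randomization does not increase $V(G)$. ∎

### 2.2. Break-even values and Herschkorn's conjecture

Suppose that $a_1>0$. For a stopping time $\tau\ge1$, possibly infinite, put
$$
N_\tau(\theta)=E_\theta\sum_{k=1}^{\tau}a_k,\qquad
\Lambda(F)=\sup_\tau\frac{\int mN_\tau\,dF}{\int N_\tau\,dF}.\tag{2.1}
$$
For $a_k=\beta^{k-1}$ this is the Gittins index [6]. For the regular discount sequences of Berry and Fristedt [2], which include $(1,\dots,1,0,\dots)$, it is the break-even value of the arm against an arm with known reward.

Apply a stopping rule for $F$ to the simulated observations. The denominator in (2.1) is unchanged and the numerator does not decrease. Therefore
$$
F\le_{\rm lc}G,\quad \mu(F)\le\mu(G)\quad\Longrightarrow\quad\Lambda(F)\le\Lambda(G).\tag{2.2}
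$$

Herschkorn [8] asked which variability orders make $\Lambda$ monotone. For Bernoulli arms, with priors on the success probability $p$ and payoff $p$, he conjectured that $F\le_{\rm cx}G$ is enough. The conjecture is recorded as open in [16], Section 6. It is false, both for a finite horizon and for the Gittins index.

**Theorem 4.** *For Bernoulli arms there are priors with $F\le_{\rm cx}G$ and $\Lambda(F)>\Lambda(G)$ in each of these cases:*

1. *the discount sequence is $(1,1,1,1,0,\dots)$;*
2. *the discount sequence is geometric, with any given $\beta\in((\sqrt5-1)/2,1)$.*

*Proof.* Write $\mathsf s$ and $\mathsf f$ for success and failure.

*Case 1.* Take
$$
F=\tfrac12\delta_{0.05}+\tfrac12\delta_{0.95},\qquad
G=\tfrac14\delta_0+\tfrac14\delta_{0.1}+\tfrac12\delta_{0.95},\qquad\lambda=0.7525 .
$$
Clearly $F\le_{\rm cx}G$. Let $\tau$ stop after $\mathsf f$ or $\mathsf{sf}$, and use all four pulls after $\mathsf{ss}$. Then $N_\tau(p)=1+p+2p^2$, and the ratio in (2.1) equals
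$$
3.62/4.81>\lambda\ \text{ under }F,\qquad 3.62325/4.815<\lambda\ \text{ under }G.
$$
It remains to check that $\tau$ maximizes $\int(p-\lambda)N\,dG$ over all stopping rules.

A pull made after a given history with $i$ successes and $j$ failures contributes
$$
d(i,j)=\int(p-\lambda)p^i(1-p)^j\,dG .
$$
We have $d(i,0)>0$ for $i=1,2,3$, $d(0,j)<0$ for $j=1,2,3$, and $d(1,2)<0$. Also
$$
2d(2,1)=0.0059\ldots,\qquad 2d(1,1)=-0.0199\ldots .
$$
So $d(2,1)>0$ and $d(1,1)+d(2,1)<0$, and backward induction yields $\tau$. Hence $\Lambda(G)<\lambda<\Lambda(F)$.

*Case 2.* Since $\beta+\beta^2>1$, we can choose $w\in(0,1)$ so that
$$
\lambda_0=\frac{w}{w+(1-w)(1-\beta)}\quad\text{satisfies}\quad\lambda_0(\beta+\beta^2)>1 .
$$
For small $\varepsilon>0$, put
$$
F=(1-w)\delta_\varepsilon+w\delta_{1-\varepsilon^{3/2}},\qquad
H=\tfrac{1-w}2(\delta_0+\delta_{2\varepsilon})+w\delta_{1-\varepsilon^{3/2}},\qquad\lambda=\Lambda(F).
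$$
The functions $N_\tau$ are Lipschitz in $p$, uniformly in $\tau$. Hence, as $\varepsilon\to0$, $\lambda$ tends to the index of $(1-w)\delta_0+w\delta_1$, which is $\lambda_0$.

The index of a two-point prior increases strictly with the weight of the upper point. A rule attaining $\Lambda(F)$ must therefore continue when the posterior odds of that point exceed the prior odds, and stop when they are smaller. For small $\varepsilon$, it stops after $\mathsf f$, $\mathsf{sf}$ and $\mathsf{ssff}$, and continues after $\mathsf s$, $\mathsf{ss}$, $\mathsf{ssf}$ and $\mathsf{sss}$. A fifth pull thus requires three successes among the first four, and
$$
N_\tau(p)=1+\beta p+(\beta^2+\beta^3)p^2+O(p^3)
$$
uniformly over such rules. Since $\int(p-\lambda)N_\tau\,dF=0$, every such rule satisfies
$$
\int(p-\lambda)N_\tau\,dH=(1-w)\beta\,[1-\lambda(\beta+\beta^2)]\,\varepsilon^2+O(\varepsilon^3)<0\tag{2.3}
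$$
once $\var$ is small enough, where $\var=\varepsilon$. Fix such an $\varepsilon$.

Let $G_t=(1-t)F+tH$, so that $F\le_{\rm cx}G_t$. Stopping rules form a compact set in the product topology, on which $N_\tau(p)$ is continuous. Suppose that $\Lambda(G_t)\ge\lambda$ along a sequence $t\downarrow0$. Choose rules $\tau_t$ with $\int(p-\lambda)N_{\tau_t}\,dG_t\ge0$. The integral against $F$ is at most zero, so the integral against $H$ is at least zero. A limit point of the $\tau_t$ then attains $\Lambda(F)$ and violates (2.3). Hence $G=G_t$ works for all small $t>0$. ∎

The order that does characterize the monotonicity of $\Lambda$ is given in Theorem 8.

### 2.3. Posteriors based on different sample sizes

Let the observations be identically distributed. If $x$ is a longer sample than $y$, say by $r$ observations, then $dG_x/dG_y$ is proportional to $e^{b\theta-r\psi(\theta)}$ for some $b$. Since $\psi$ is convex,
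$$
G_x\le_{\rm lc}G_y\tag{2.4}
$$
for every prior $G$. So Theorem 1 applies to any two posteriors with the same mean payoff.

Suppose that each observation costs $c\ge0$. On stopping, the statistician chooses an action $d$ from a finite set and receives $\alpha_dm(\theta)+\beta_d$. Let $W(H)$ be the value of this problem under the prior $H$, with immediate stopping allowed.

**Theorem 5.** *If $x$ is longer than $y$ and $\mu(G_x)=\mu(G_y)$, then $W(G_x)\le W(G_y)$. If stopping is optimal after $y$, it is optimal after $x$.*

*Proof.* By (2.4) and the equality case of Theorem 1, any procedure under $G_x$ can be reproduced under $G_y$ with the same expected reward. The reward for stopping at once depends only on $\mu$, so it is the same in both problems. ∎

Taking $m=1_{\{\theta>\theta_0\}}$ gives the Bayesian sequential test of $\theta\le\theta_0$ against $\theta>\theta_0$. Theorem 5 then says that the continuation region, expressed in terms of the posterior probability, shrinks with time. Ekström and Vaicenavicius [4] proved this for Brownian observations. Ekström and Wang [5] proved it in discrete time for a class of models, and conjectured it for all priors and exponential families.

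Next, consider arms that start from a common prior. By (2.2) and (2.4), an arm with fewer observations and at least as large a posterior mean has at least as large a Gittins index. Under geometric discounting it may therefore be given priority, in any exponential family.

Berry [1] conjectured the same rule for two Bernoulli arms and a finite undiscounted horizon. A published proof [9] was later found to be in error, and we know of no valid one. Theorem 1 does not decide the question, because the arm that does the simulating is still needed afterwards. For beta priors, a different coupling gives a partial result. Call $a+b$ the *weight* of the ${\rm Beta}(a,b)$ prior.

**Theorem 6.** *Let $f$ and $g$ be beta priors of weights $t$ and $s$, with $\mu(f)\ge\mu(g)$. If $s-t\ge\max\{0,n-4\}$, then with $n$ pulls remaining it is optimal to pull the arm with prior $f$.*

*Proof.* Let $\Delta_n(f,g)=-\Delta_n(g,f)$ be the advantage of starting with the $f$-arm. Then $\Delta_1=\mu(f)-\mu(g)$, and
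$$
\Delta_n(f,g)=E\Delta_{n-1}^+(f',g)-E\Delta_{n-1}^+(g',f),\qquad n\geq 2,\tag{2.5}
$$
where a prime denotes the posterior after one pull [1]. Moreover, $\Delta_n$ increases with $\mu(f)$ when the weight is fixed ([16], Proposition 1). We may therefore assume that $\mu(f)=\mu(g)=\lambda$. We use induction on $n$.

Generate posterior sequences $f_i$ and $g_i$ from the same independent uniform variables, recording a success whenever the uniform variable is below the current mean. Let $(\tilde f_j,\tilde g_j)$ be an independent copy. Call $(i,j)$ *good* if $g_0,\dots,g_i$ and $\tilde g_0,\dots,\tilde g_j$ all have means at least $\lambda$.

After $i$ pulls with $k$ successes, a prior of mean $\lambda$ and weight $t$ has posterior mean $\lambda+(k-i\lambda)/(t+i)$. Since $t\le s$, induction on $i$ shows that, at a good pair, $f_i$ has at least as many successes as $g_i$ and $\mu(f_i)\ge\mu(g_i)$. Likewise $\mu(\tilde f_j)\ge\mu(\tilde g_j)$.

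We claim that
$$
\Delta_{n-i-j}(f_i,\tilde g_j)\ge\Delta_{n-i-j}(g_i,\tilde f_j)\tag{2.6}
$$
at every good pair with $i+j<n$. This is clear when $i+j=n-1$. Otherwise put $r=n-i-j-1$. By (2.5), the left side minus the right side is the conditional expectation of
$$
\bigl[\Delta_r^+(f_{i+1},\tilde g_j)-\Delta_r^+(g_{i+1},\tilde f_j)\bigr]
+\bigl[\Delta_r^+(\tilde f_{j+1},g_i)-\Delta_r^+(\tilde g_{j+1},f_i)\bigr].
$$
If $(i+1,j)$ is good, the first bracket is nonnegative by backward induction. If not, then $\mu(g_{i+1})<\lambda\le\mu(\tilde f_j)$, and the weights of these two priors differ by
$$
(s+i+1)-(t+j)\ge r-2 .
$$
Hence $\Delta_r(g_{i+1},\tilde f_j)\le0$, by the induction on $n$ if $r\ge2$ and trivially if $r=1$. The first bracket is again nonnegative. The second is symmetric.

At $(0,0)$, inequality (2.6) reads $\Delta_n(f,g)\ge-\Delta_n(f,g)$. ∎

Removing the restriction on $n$ remains an open problem.

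## 3. Proof of Theorem 1

The main step is a version of the convex order theorem in which the payoff is multiplied by a monotone weight. It needs less than log-concavity. A function $\ell\ge0$ on $\Theta$ is *unimodal* if $\ell(t)\ge\min\{\ell(s),\ell(u)\}$ whenever $s<t<u$. Every log-concave function is unimodal.

**Lemma 1.** *Suppose that $\ell=dF/dG$ is unimodal and $\mu(F)\le\mu(G)$. Then, for every nondecreasing $\varphi:\Theta\to[0,1]$ and every $\lambda\in\mathbf R$,*
$$
\int(m-\lambda)\varphi\,dF\le\max\Bigl\{0,\ \mu(G)-\lambda,\ \int(m-\lambda)\varphi\,dG\Bigr\}.\tag{3.1}
$$

*Proof.* The claim is immediate if $m\le\lambda$ everywhere or $m\ge\lambda$ everywhere. Otherwise there is $\theta_0\in\Theta$ such that $m\le\lambda$ to its left and $m\ge\lambda$ to its right. Put $c=\ell(\theta_0)$.

Say that a function $h$ has *pattern* $(+,-)$ if there are no $s<t$ with $h(s)<0<h(t)$. In that case there is $\kappa\in[0,1]$ with $\varphi\le\kappa$ on $\{h>0\}$ and $\varphi\ge\kappa$ on $\{h<0\}$. For any such $\kappa$,
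$$
\int h\varphi\,dG\le\kappa\int h\,dG.\tag{3.2}
$$

*Case $c\le1$.* Let $h=(m-\lambda)(\ell-c)$, and suppose that $h(s)<0<h(t)$ with $s<t$. There are three possibilities:

- $s<t<\theta_0$ and $\ell(s)>c>\ell(t)$;
- $s<\theta_0<t$ and both $\ell(s)$ and $\ell(t)$ exceed $c$;
- $\theta_0<s<t$ and $\ell(s)<c<\ell(t)$.

Each contradicts unimodality, so $h$ has pattern $(+,-)$. Also
$$
\int h\,dG=\mu(F)-\lambda-c(\mu(G)-\lambda)\le(1-c)(\mu(G)-\lambda).
$$
By (3.2),
$$
\int(m-\lambda)\varphi\,dF\le c\int(m-\lambda)\varphi\,dG+(1-c)\max\{0,\mu(G)-\lambda\},
$$
which implies (3.1).

*Case $c>1$.* Write $(\ell-1)(m-\lambda)=h_1+h_2$, where
$$
h_1=(\ell-1)(m-\lambda)^+,\qquad h_2=(1-\ell)(\lambda-m)^+ .
$$
The function $h_1$ vanishes to the left of $\theta_0$, and $h_2$ vanishes to the right. Since $\ell$ is unimodal and $\ell(\theta_0)>1$, both have pattern $(+,-)$. Their constants in (3.2) can be chosen so that $\kappa_2\le\varphi(\theta_0)\le\kappa_1$. With $D=\int h_1\,dG$, we obtain
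$$
\int(m-\lambda)\varphi\,d(F-G)\le(\kappa_1-\kappa_2)D+\kappa_2(\mu(F)-\mu(G)).
$$
It suffices to show that $D\le0$, which is the cut criterion of Karlin and Novikoff [11].

For completeness, let $e(z)=F(m>z)-G(m>z)$. The set $\{\ell>1\}$ is an interval and $\int(\ell-1)\,dG=0$, so $e$ has pattern $(+,-)$. Its integral over $\mathbf R$ is $\mu(F)-\mu(G)\le0$. Hence $D=\int_\lambda^\infty e(z)\,dz\le0$. ∎

Call a family of positive densities $k_\theta(x)$ on a Borel subset of $\mathbf R$ *monotone* if $k_{\theta'}/k_\theta$ is nondecreasing whenever $\theta'>\theta$. The family (1.1) is an example. We use two standard facts about such families [10]:

- the observation is stochastically increasing in $\theta$;
- under any prior, the posterior is stochastically increasing in the observation.

Write $U\le_{\rm icx}V$ if $E(U-\lambda)^+\le E(V-\lambda)^+$ for all $\lambda$. When the means agree, this is the convex order.

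**Theorem 7.** *Suppose that $dF/dG$ is unimodal and $\mu(F)\le\mu(G)$. Let $X$ and $Y$ be single observations from a monotone family, with the $F$- and $G$-predictive laws respectively. Then*
$$
\mu(F_X)\le_{\rm icx}\mu(G_Y).
$$

*Proof.* Fix $\lambda$. Up to a null set, $S=\{x:\mu(F_x)>\lambda\}$ is an upper half-line. Hence $\varphi(\theta)=P_\theta(S)$ is nondecreasing, and
$$
E(\mu(F_X)-\lambda)^+=\int(m-\lambda)\varphi\,dF .
$$
The three terms on the right of (3.1) are the values of $E[(\mu(G_Y)-\lambda)1_B(Y)]$ when $B$ is the empty set, the whole sample space and $S$. Each is at most $E(\mu(G_Y)-\lambda)^+$. ∎

We also need Strassen's theorem [13], in the measurable form proved by Leskelä and Vihola [12].

**Lemma 2** ([12]). *Let $P_x$ and $Q_x$ be probability kernels from a measurable space to $\mathbf R$, with finite means and $P_x\le_{\rm icx}Q_x$ for every $x$. Then there is a kernel to $\mathbf R^2$ under which, for every $x$, the coordinates $(U,V)$ have laws $P_x$ and $Q_x$ and satisfy $E[V\mid U]\ge U$.*

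Theorem 7 and Lemma 2 provide one step of the simulation. The step can be repeated because mixing posteriors can only move them upward in the order $\le_{\rm lc}$. Yu used mixtures of posteriors in this way in his proof of case 2 of Theorem 2.

*Proof of Theorem 1.* Suppose that $K_1,\dots,K_n$ have been constructed, that $X=(X_1,\dots,X_n)$ has the $F$-predictive law, and that (1.2) holds. For $n=0$ this is the hypothesis $\mu(F)\le\mu(G)$.

*Step 1: the order persists.* Let $Q(dy\mid x)$ be the conditional law of $Y=(Y_1,\dots,Y_n)$ given $X=x$. Given $Y$, the vector $X$ is independent of $\theta$. Hence the law of $\theta$ given $X=x$ is
$$
H_x=\int G_y\,Q(dy\mid x).
$$
Put $\Psi=\psi_1+\dots+\psi_n$ and $|y|=y_1+\dots+y_n$. Let $Z(y)$ be the normalizing constant of $G_y$. Then
$$
\frac{dH_x}{dG}(\theta)=e^{-\Psi(\theta)}L_x(\theta),\qquad
L_x(\theta)=\int\frac{e^{\theta|y|}}{Z(y)}\,Q(dy\mid x).
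$$
By Hölder's inequality, $L_x$ is log-convex, with values in $(0,\infty]$. It is finite $G$-almost everywhere. The factor $e^{-\Psi}$ also occurs in $dF_x/dF$, so
$$
\frac{dF_x}{dH_x}(\theta)\ \propto\ \frac{dF}{dG}(\theta)\,\frac{e^{\theta|x|}}{L_x(\theta)} .
$$
This function is log-concave, where we read $1/\infty$ as $0$. Thus $F_x\le_{\rm lc}H_x$ for almost every $x$. By (1.2), we also have $\mu(F_x)\le\mu(H_x)$.

*Step 2: the next kernel.* Let $X'$ and $Y'$ be observations from the $(n+1)$st family, with the $F_x$- and $H_x$-predictive laws respectively. Put
$$
U=\mu((F_x)_{X'}),\qquad V=\mu((H_x)_{Y'}).
$$
By Step 1 and Theorem 7, $U\le_{\rm icx}V$ for almost every $x$. Couple $U$ and $V$ by Lemma 2. Given $(U,V)$, draw $X'$ from its conditional law given $U$, and independently draw $Y'$ from its conditional law given $V$. The marginal laws of $X'$ and $Y'$ are preserved, and
$$
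E[V\mid X']=E[V\mid U]\ge U.\tag{3.3}
$$
Let $K_{n+1}(\,\cdot\mid x,y')$ be the conditional law of $X'$ given $Y'=y'$. All the spaces are Borel, so these conditional laws can be chosen jointly measurable in $x$. On the exceptional null set of $x$, define the kernel arbitrarily.

*Step 3: verification.* Given $\theta$, the observation $Y_{n+1}$ is independent of $X$. So, given $X=x$, it has the $H_x$-predictive law, and $(X_{n+1},Y_{n+1})$ is distributed as $(X',Y')$. In particular, $(X,X_{n+1})$ has the $F$-predictive law.

Given $(X,Y_{n+1})$, the variable $X_{n+1}$ is independent of $\theta$. Therefore
$$
E[m(\theta)\mid X,X_{n+1},Y_{n+1}]=\mu((H_X)_{Y_{n+1}}).
$$
Conditioning on $(X,X_{n+1})$ and using (3.3) gives (1.2) for $n+1$. This completes the induction.

Finally, the two sides of (1.2) have expectations $\mu(G)$ and $\mu(F)$. If these agree, the two sides are equal almost surely. ∎

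## 4. Beyond exponential families

The form (1.1) was used only in Step 1 above. For problems that do not require that step, we can allow every monotone family and identify the order exactly.

Call $\varphi$ a *weight function* if it is bounded above and bounded away from zero. Let $F^\varphi$ be the distribution proportional to $\varphi\,dF$. Consider the conditions
$$
\mu(F^\varphi)\le\mu(G^\varphi)\quad\text{for every nondecreasing weight function }\varphi,\tag{4.1}
$$
$$
\mu(F^\varphi)\ge\mu(G^\varphi)\quad\text{for every nonincreasing weight function }\varphi.\tag{4.2}
$$
With equal means, these say that good news raises the mean more under $G$, and bad news lowers it more. In the next theorem, $\Lambda$ is defined by (2.1) for identically distributed observations, which need not coincide with the rewards.

**Theorem 8.**

1. *The inequality $\Lambda(F)\le\Lambda(G)$ holds for every monotone family and every discount sequence if and only if* (4.1) *holds. The same is true if only regular discount sequences are considered.*
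2. *Suppose that $\mu(F)=\mu(G)$. Then $\mu(F_X)\le_{\rm cx}\mu(G_Y)$ holds for every monotone family if and only if both* (4.1) *and* (4.2) *hold.*
3. *If $dF/dG$ is unimodal and $\mu(F)\le\mu(G)$, then* (4.1) *holds.*

*Proof.* *Part 1.* Assume (4.1). Truncating the discount sequence at a large $n$ changes the ratios in (2.1) by a uniformly small amount. We may therefore take $a_k=0$ for $k>n$.

Put $\lambda=\Lambda(F)$ and $U_n=0$. For $0\le k<n$ and $x=(x_1,\dots,x_k)$, define
$$
U_k(x)=a_{k+1}(\mu(F_x)-\lambda)+E[U_{k+1}^+(x,X')],
$$
where $X'$ has the $F_x$-predictive law. Both $\mu(F_x)$ and the law of $X'$ increase with each coordinate of $x$. By backward induction, so does $U_k$.

The rule $\tau=\min\{k\ge1:U_k\le0\}$ maximizes $\int(m-\lambda)N_\tau\,dF$, and the maximum is zero. This rule is nondecreasing in each observation, so $N_\tau$ is a nondecreasing weight function. Hence
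$$
\Lambda(F)=\mu(F^{N_\tau})\le\mu(G^{N_\tau})\le\Lambda(G).
$$

Conversely, let $\varphi$ be a nondecreasing weight function. After scaling, we can write $\varphi=1+Kq$, with $K>0$ and $q$ nondecreasing with values in $(0,1)$. Use binary observations with success probability $q(\theta)$, and the regular discount sequence $(1,K,0,\dots)$. The possible functions $N_\tau$ are $\varphi$, the nonincreasing function $1+K(1-q)$, and constants. By Chebyshev's covariance inequality, $\Lambda(F)=\mu(F^\varphi)$ and $\Lambda(G)=\mu(G^\varphi)$. This gives (4.1).

*Part 2.* For a binary observation with nondecreasing success probability $q$, the posterior mean takes the values $\mu(F^{1-q})\le\mu(F^q)$. Two such laws with a common mean are ordered by $\le_{\rm cx}$ exactly when their ranges are nested. This proves necessity.

For sufficiency, fix $\lambda$ and take $S$ and $\varphi$ as in the proof of Theorem 7. Let the binary observation be the indicator of $S$, reversed with probability $\varepsilon\in(0,1/2)$. Its success probability is $q=\varepsilon+(1-2\varepsilon)\varphi$. By (4.1) and (4.2), its posterior means under $F$ and $G$ are convex ordered. It is also a garbling of the original observation, so Jensen's inequality gives
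$$
\int(m-\lambda)q\,dF\le E(\mu(G_Y)-\lambda)^+ .
$$
As $\varepsilon\to0$, the left side tends to $E(\mu(F_X)-\lambda)^+$.

*Part 3.* Scale $\varphi$ into $[0,1]$ and put $\lambda=\mu(G^\varphi)$. Then $\lambda\ge\mu(G)$, so the right side of (3.1) is zero. Hence $\mu(F^\varphi)\le\lambda$. ∎

Unimodality of the density ratio, which Whitt [14] also studied, therefore suffices for break-even values and for one-stage decisions. It does not suffice in Theorem 1, as the following example shows.

Take four parameter values with payoffs $m=0,1,2,3$, and let
$$
G=\tfrac1{16}(1,\ 1,\ 8,\ 6),\qquad F=\tfrac1{16}(0,\ 2.7,\ 7.6,\ 5.7).
$$
The means agree, and the ratio $(0,2.7,0.95,0.95)$ is unimodal. The first observation is binary, with success probabilities $(0,\frac12,\frac12,1)$, and the second reveals the parameter.

After the first observation, the statistician may pay $1$ for the right to choose a sign $\sigma$ after the second and receive $2\sigma(m-2)$. The net rewards from buying are $(3,1,-1,1)$. Under either prior it is optimal to buy only after a success. The value is $3.25/16$ under $F$, but only $2.5/16$ under $G$.

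The strict inequality survives if the success probabilities are moved slightly to be strictly increasing in $(0,1)$, and the second observation is then taken to be normal with small enough variance. The model is now of the form (1.1), and no simulation as in Theorem 1 can exist.

In fact, $\le_{\rm lc}$ is forced if the comparison is to survive conditioning and exponential tilting, both of which preserve it. Let $m(\theta)=\theta$, and let $F$ and $G$ have the same finite support. If $F\le_{\rm lc}G$ fails, then $\log(dF/dG)$ is strictly convex on some three points. Condition both priors on these points, and tilt the first so that the means agree. The resulting priors are distinct and satisfy $G'\le_{\rm lc}F'$, so $F'$ has the strictly larger variance. For observations that determine $\theta$, a simulation of $F'$ by $G'$ would imply $F'\le_{\rm cx}G'$, which is impossible.
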